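\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\dF}{\,\mathrm dF}
\newcommand{\Lag}{\mathcal L}
\allowdisplaybreaks

\title{Optimal Budget Throttling in Repeated Second-Price Auctions\\ with Bandit Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An advertiser who manages her budget by throttling bids truthfully and decides only which auctions to enter. For $T$ second-price auctions with i.i.d.\ inputs, Chen et al.\ obtained $O(\sqrt{T\log T})$ regret when the budget $B$ is proportional to $T$ and the highest competing bid is disclosed in every auction entered. We determine the minimax regret up to an absolute constant. With values in $[0,1]$, it is $\Theta(T/\sqrt B)$ for all $1\le B\le T/2$, and in particular $\Theta(\sqrt T)$ for proportional budgets. Our algorithm needs only bandit feedback, so it never sees the price of an auction it loses, and it makes no assumption on the distribution of values or of competing bids. The lower bound holds even with known distributions and full feedback. The same algorithm attains the optimal asymptotic competitive ratio $B/T$ when both the values and the competing bids are chosen by an adaptive adversary.
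\end{abstract}

\section{Introduction}

Online advertising platforms sell impressions through long sequences of auctions, and most advertisers cap what they spend over such a sequence. One common way to respect the cap is \emph{throttling}, which leaves the advertiser's bids untouched and withdraws her from some of the auctions \citep{karande,agarwal}. Its main competitor is \emph{pacing}, which keeps her in every auction and scales her bids down \citep{bg}.

\citet{chen} began the study of throttling as a learning problem for a single advertiser. Their OGD-CB algorithm has $O(\sqrt{T\log T})$ regret over $T$ auctions with stochastic inputs, against a lower bound of $\Omega(\sqrt T)$. It also has the best possible competitive ratio under adversarial values.

Their work leaves three gaps. First, the two regret bounds differ by a logarithmic factor. Second, the average budget $\rho=B/T$ is treated as a constant, and the analysis contains terms of order $\sqrt T/\rho^2$. An advertiser who can afford only a small share of the market therefore gets a weak guarantee. Third, the algorithm must be told the highest competing bid even after a loss. Pacing works when the advertiser sees only her own reward and payment, and Chen et al.\ suggest that throttling cannot do so without structural assumptions on the competing bids. This paper closes all three gaps with one algorithm.

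\subsection{Our Contributions and Techniques}

Values and bids are scaled to $[0,1]$. Table~\ref{tab} compares our results with the previous ones.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
 & Feedback & Budget & Expected regret & Ratio $\rho$ against\\
\midrule
Lower bound of Chen et al. & full & $B=\Theta(T)$ & $\Omega(\sqrt T)$ & \\
OGD-CB & partial & $B=\Theta(T)$ & $O(\sqrt{T\log T})$ & values\\
\midrule
Theorem~\ref{thm:lower} & full & $1\le B\le T/2$ & $\Omega(T/\sqrt B)$ & \\
OGD-RI (Section~\ref{sec:alg}) & bandit & $B\le T$ & $O(T/\sqrt B)$ & values and bids\\
\bottomrule
\end{tabular}
\caption{Bounds for throttling. The last column lists the inputs that may be adversarial while the algorithm remains asymptotically $\rho$-competitive for constant $\rho$.}
\label{tab}
\end{table}

\paragraph{Optimal regret.}
Our OGD-RI algorithm (online gradient descent with rounded indices) has expected regret $O(T/\sqrt B)=O(\sqrt{T/\rho})$ under bandit feedback, with an absolute constant. Tuned for confidence $1-e^{-\ell}$, it has regret $O(\sqrt{T\ell/\rho})$, so $\ell=\ln T$ recovers the high-probability bound of Chen et al.\ with less information (Theorem~\ref{thm:main} and Corollary~\ref{cor}). A matching lower bound on the expected regret holds for a buyer who knows both distributions (Theorem~\ref{thm:lower}). Thus, in the worst case, ignorance and bandit feedback together cost only a constant factor.

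Entering with value $v$ reveals what would have happened with every smaller value. The algorithm uses these observations to keep an optimistic index for the reward-to-cost ratio of each value. It enters when the index reaches a pricing variable, which is updated by gradient descent. Confidence levels in the style of \citet{moss} remove the logarithm that comes from union bounds. A harder logarithm remains: as the pricing variable moves, it may admit values in increasing order, so that earlier samples say little about the current value.

We remove this logarithm in two steps. First, we analyze the Lagrangian at the extrapolated price $2\lambda_t-\lambda^*$, where $\lambda_t$ is the current price and $\lambda^*$ the optimal one. Exploration then has a cost only when $\lambda_t$ is within the current estimation error of $\lambda^*$. Second, we round every index to a grid whose mesh is that error. At each accuracy other than the coarsest, only a constant number of thresholds then matter. For a fixed threshold the admitted set of values can only shrink, which allows a sharp count of the samples (Lemma~\ref{lem:count}).

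\paragraph{Adversarial values and competing bids.}
The algorithm occasionally \emph{audits} itself by entering at random, and it keeps an unbiased account of its surplus over random throttling. This makes it $\rho$-competitive up to an additive $O(T/\sqrt B)$, and $(\rho/2)$-competitive up to an additive $O(\sqrt B)$, even if the competing bids are adversarial too (Theorem~\ref{thm:adv}). Random throttling alone already has ratio $\rho$. What is new is to keep that ratio together with the optimal regret.

\subsection{Related Work}

We discuss throttling and pacing first, and then the work that is closest in technique.

Throttling systems are described by \citet{karande} and \citet{agarwal}. Equilibria among throttled bidders are studied by \citet{ckk} and \citet{liu}. Our model and benchmarks are those of \citet{chen}, which is the closest earlier work. \citet{beyond} obtain much smaller regret for non-degenerate instances of a more general problem, again with full or partial feedback. For pacing, \citet{bg} and \citet{blm} prove $O(\sqrt T)$ regret and optimal competitive ratios by descent on a dual price. Like OGD-CB, our algorithm borrows this update.

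Throttling is a contextual bandit problem with a knapsack. Without contexts, regret terms of order $\OPT/\sqrt B$ go back to \citet{bks}, and our lower bound adapts their use of Bernoulli consumption. With contexts, \citet{han23}, \citet{chzhen} and \citet{guo} assume that the mean reward and cost can be learned at a prescribed rate. The last two papers allow budgets down to order $\sqrt T$, with regret of order $\sqrt T/\rho$ up to logarithms.

Sharing one-sided observations across i.i.d.\ values is due to \citet{hzw}, who obtain $\widetilde O(\sqrt T)$ regret in first-price auctions. \citet{wang} add a budget, assuming that the value density is bounded above and below. Lemma~\ref{lem:count} is a relative of the counting arguments in these papers, both of which lose logarithmic factors. Our audits draw on best-of-both-worlds algorithms \citep{bs,dwz} and on the surplus accounting of conservative bandits \citep{conservative}.

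\section{Model}

\paragraph{Basic settings.}
A buyer has budget $B\in(0,T]$ for $T$ second-price auctions, and $\rho=B/T$ may depend on $T$. In round $t$ she sees her value $v_t\in[0,1]$ and chooses $x_t\in\{0,1\}$, where $1$ means bidding $v_t$. The highest competing bid is $p_t\in[0,1]$. She earns $x_tr_t$ and pays $x_tc_t$, where
\[
r_t=(v_t-p_t)^+,\qquad c_t=p_t\one[p_t\le v_t].
\]
The case of a general maximum value follows by rescaling.

\paragraph{Information structure.}
Under \emph{full} feedback the buyer always learns $p_t$, and under \emph{partial} feedback she learns it whenever $x_t=1$. Under \emph{bandit} feedback she learns only $(x_tr_t,x_tc_t)$. An algorithm for bandit feedback also works in the other two models.

\paragraph{The throttling strategy.}
A strategy chooses $x_t$ from $v_t$, past observations and private coins. It must satisfy $\sum_tx_tc_t\le B$ on every input. Its total reward is $U=\sum_tx_tr_t$.

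\subsection{Value Model and Benchmark}

\paragraph{Stochastic inputs and regret.}
Here $v_t\sim F$ and $p_t\sim G$ are all independent, and $F,G$ are arbitrary unknown distributions on $[0,1]$. Let $r(v)=\E(v-p)^+$ and $c(v)=\E[p\one[p\le v]]$ for $p\sim G$. Note that $c$ is nondecreasing. The fluid benchmark is $\OPT=TV$, where
\[
V=\max\Big\{\int\pi r\dF\ :\ \pi:[0,1]\to[0,1],\ \int\pi c\dF\le\rho\Big\}.
\]
The regret is $\Reg=\OPT-U$.

\paragraph{Adversarial inputs and competitive ratio.}
Here a possibly randomized adversary chooses $(v_t,p_t)$. It knows everything that happened before round $t$, but not the buyer's coins in round $t$. The benchmark $U_{\rm H}$ is the largest reward of a set of auctions with total payment at most $B$, chosen in hindsight. Clearly $U_{\rm H}\le H:=\sum_tr_t$. For constant $\rho$, a strategy is \emph{asymptotically $\mu$-competitive} if $\E U\ge\mu\,\E U_{\rm H}-o(T)$ uniformly over adversaries.

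\section{Bounds}\label{sec:bounds}

This section records what no strategy can achieve.

\subsection{Stochastic Values}

\begin{theorem}\label{thm:lower}
For every $1\le B\le T/2$ there is an instance $(F,G)$ on which every strategy has $\E\Reg\ge T/(13\sqrt B)$, even if it knows $(F,G)$ and receives full feedback.
\end{theorem}

In the instance, almost all wins are free when $\rho$ is small, and a fraction $\rho$ of them cost $1$. The number of costly auctions fluctuates by about $\sqrt B$, and each unit of budget is worth about $1/\rho$. The proof is in Appendix~\ref{app:lower}.

\subsection{Adversarial Values}

For constant $\rho$, no strategy is asymptotically $\mu$-competitive with $\mu>\rho$, even if the values are fixed in advance and the competing bids are i.i.d.\ \citep[Theorem~3.2 of the arXiv version, following][]{chen}\footnote{Their argument follows that of \citet{bg}.}. Chen et al.\ also show that no positive ratio is possible when $p_t$ may depend on the realized decision $x_t$. Our adversary does not see the current coins, so that result does not apply to it.

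\section{The OGD-RI Algorithm and Performance}\label{sec:alg}

We describe the algorithm and then analyze it under both input models. The proofs are in Appendix~\ref{app:alg}. Throughout, $C$ denotes an absolute constant that may change from line to line. We have not tried to optimize constants.

\subsection{The Algorithm}

The algorithm takes a confidence parameter $\ell\ge1$. Put
\[
\delta=\sqrt{\ell/B},\qquad R=\delta T .
\]
If $\delta>2^{-7}$ it never enters, and both theorems below are trivial because $T\le2^7R$. So assume $\delta\le2^{-7}$. We will often use
\[
1\le1/\delta\le\ell/\delta=\delta B=\rho R,\qquad R^2\ge\ell T.
\]

\paragraph{The core.}
In this paragraph, $t$ counts only the rounds given to the core. For each value $v$ let $\mathcal I_t(v)=\{s<t:x_s=1,\ v_s\ge v\}$ and
\[
N_t(v)=|\mathcal I_t(v)|,\qquad
A_t(v)=\rho\sum_{s\in\mathcal I_t(v)}(v-p_s)^+,\qquad
P_t(v)=\sum_{s\in\mathcal I_t(v)}p_s\one[p_s\le v].
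\]
Bandit feedback determines these sums. Indeed, for $v\le v_s$ we have $(v-p_s)^+=(r_s-v_s+v)^+$ and $p_s\one[p_s\le v]=c_s\one[c_s\le v]$.

Let $J=\lfloor\log_2(1/\delta)\rfloor$. For $0\le j\le J$ define
\[
\epsilon_j=2^{-j-5},\qquad L_j=8\ell(J-j+1),\qquad m_j=L_j/\epsilon_j^2,\qquad \Lambda_j=\{e^{k\epsilon_j}:k\in\mathbb Z\}.
\]
The grids $\Lambda_j$ are nested, and $\lceil u\rceil_j$ denotes $u$ rounded up to $\Lambda_j$. The \emph{level} $j_t(v)$ is the largest $j\ge1$ with $A_t(v)\ge m_j$, or $0$ if there is none. Since $A_t(v)\le B<m_J$ and $m_j<m_{j+1}\le4m_j$, we have $A_t(v)<4m_j$ at level $j$. With $j=j_t(v)$ and $I_0(v)=1$, the \emph{index} $I_t(v)$ is given by
\begin{equation}\label{eq:index}
\widehat I_t(v)=\frac{(1+3\epsilon_j)A_t(v)+4L_j/\epsilon_j}{P_t(v)},\qquad
I_t(v)=\min\big\{I_{t-1}(v),\lceil\widehat I_t(v)\rceil_j\big\}.
\end{equation}
Here $\widehat I_t(v)=\infty$ if $P_t(v)=0$. The index never increases, and it belongs to $\Lambda_{j_t(v)}$ because the level never decreases. Starting from $\lambda_1=\delta$, the core plays and updates by
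\begin{equation}\label{eq:core}
x_t=\one[\lambda_t\le I_t(v_t)],\qquad
\lambda_{t+1}=\max\{\delta,\ \lambda_t+\delta(x_tc_t-\rho)\}.
\end{equation}
Only $I_t(v_t)$ is needed in round $t$, and one pass over the history computes it.

\paragraph{Screening.}
With a very small budget, the most expensive values must be discarded before the core starts. If $\rho\ge\delta^4$, set $\bar u=1$ and skip this phase. Otherwise let $k=\lceil1/\delta\rceil$ and stay out for $\lceil B/\delta\rceil$ rounds. Let $q_i$ be the empirical $(i/k)$-quantile of the values seen, and let $q_{-1}=q_0=0$. Then play blocks $i=1,\dots,k$ of $\lfloor\ell/(4k\rho)\rfloor$ rounds each, entering in block $i$ when $v_t\le q_i$. End the phase as soon as its payments reach $\delta B$. If this happens in block $i$, set $\bar u=q_{i-2}$. If it never happens, set $\bar u=q_{k-1}$. On every input, screening takes at most $R$ rounds and costs at most $2\delta B$.

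\paragraph{Audits.}
The main phase divides the rounds at random between the core and audits, as shown in Algorithm~\ref{alg}. It uses $\Gamma=\max\{8C_1,96\}R$, where $C_1$ is the absolute constant of Proposition~\ref{prop:core}. The core receives the truncated value $v_t\one[v_t\le\bar u]$. Entering with value $0$ yields no reward and no cost, so it is simulated by staying out.

\begin{algorithm}[t]
\caption{OGD-RI}\label{alg}
\KwIn{$T$, $B$, $\ell$.}
Run screening to obtain $\bar u$, and set $Z_1\gets\Gamma$\;
\For{$t=1,2,\dots$, while auctions remain and the remaining budget is at least $1$}{
 $\alpha_t\gets1$ if $Z_t<\Gamma/2$, and $\alpha_t\gets\frac12\min\{1,(2\Gamma/Z_t)^{3/2}\}$ otherwise\;
 Declare the round an audit with probability $\alpha_t$\;
 \eIf{the round is an audit}{
  Enter with probability $\rho$, and set $Z_{t+1}\gets Z_t-\frac{1-\alpha_t}{\alpha_t}\,x_tr_t$\;
 }{
  Play one step \eqref{eq:core} of the core on $v_t\one[v_t\le\bar u]$, and set $Z_{t+1}\gets Z_t+x_tr_t$\;
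 }
}
\end{algorithm}

\subsection{Stochastic Values with Bandit Feedback}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $T$, $0<B\le T$, $\ell\ge1$ and all distributions $F,G$, OGD-RI with bandit feedback satisfies
\[
\E\big[(\Reg-CR)^+\big]\le CRe^{-\ell},\qquad\text{where }R=T\sqrt{\ell/B}.
\]
\end{theorem}

Call a nonnegative random variable \emph{negligible} if its mean is at most $C\delta e^{-\ell}$. Call an event negligible if its indicator is. The first two lemmas concern the core, run alone for $T$ rounds with no stopping rule.

\begin{lemma}\label{lem:price}
Let $g_t=x_tc_t-\rho$. On every input, for all $n\le T$ and $\lambda^*\in[\delta,1]$,
\[
\sum_{t\le n}g_t\le1/\delta,\qquad \sum_{t\le n}(2\lambda_t-\lambda^*)g_t\ge-5\delta B .
\]
\end{lemma}

The next lemma bounds the exploration done at one fixed threshold $z$.

\begin{lemma}\label{lem:count}
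Fix $z\in(0,1]$, $m\ge1$ and a measurable function $w$ with $0\le w\le\bar w\le1$ $F$-almost everywhere. Let
\[
E_t=\{v:I_t(v)\ge z,\ w(v)N_t(v)\le m\},\qquad Q=\ln(e+T\bar w/m).
\]
With probability at least $1-CQe^{-m}$, we have $\sum_{t\le T}\one[\lambda_t\le z]\int_{E_t}w\dF\le CmQ^2$.
\end{lemma}

Together they yield a guarantee that holds at all times, which is the form the audits need.

\begin{proposition}\label{prop:core}
Suppose that $c(v)\le\rho\delta^{-4}$ $F$-almost everywhere, and let $U_n$ be the reward of the core in its first $n$ rounds. There are an absolute constant $C_1$ and a negligible $\xi$ such that
\[
|U_n-nV|\le C_1R+\xi n\qquad\text{for all }n\le T.
\]
\end{proposition}

Screening supplies the hypothesis at little cost.

\begin{lemma}\label{lem:screen}
Let $V'$ be the fluid value when every value above $\bar u$ is replaced by $0$. Outside a negligible event, $c(\bar u)\le\rho\delta^{-4}$ and $V'\ge V-4\delta$.
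\end{lemma}

\begin{proof}[Proof Sketch of Theorem~\ref{thm:main}]
There are three steps.

\paragraph{Step 1.} Screening and the budget stop remove only $O(R)$ rounds.

\paragraph{Step 2.} By Proposition~\ref{prop:core}, the core loses $O(R)$ in its own rounds. Each audit loses $\Delta$ on average, where $\Delta$ is the per-round advantage of the fluid optimum over random throttling.

\paragraph{Step 3.} If $\Delta T>\Gamma$, the account $Z_t$ grows like $\Gamma+\Delta t$. The audit probabilities then sum to $O(\Gamma/\Delta)$, so all audits together lose $O(R)$.
\end{proof}

Taking $\ell=1$, or applying Markov's inequality, gives the following.

\begin{corollary}\label{cor}
With $\ell=1$, OGD-RI has $\E\Reg=O(T/\sqrt B)$. With general $\ell$, it has $\Reg=O(T\sqrt{\ell/B})$ with probability at least $1-e^{-\ell}$. For $1\le B\le T/2$, the minimax expected regret is $\Theta(T/\sqrt B)$ under each of full, partial and bandit feedback.
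\end{corollary}

\subsection{Adversarial Values and Competing Bids}

\begin{theorem}\label{thm:adv}
Against every adversary, OGD-RI with bandit feedback satisfies
\[
\E U\ge\max\Big\{\rho\,\E H-CR,\ \ \frac\rho2\,\E H-C\sqrt{\ell B}\Big\}.
\]
In particular, for constant $\rho$ and $\ell=1$ it is asymptotically $\rho$-competitive, with additive error $O(\sqrt T)$.
\end{theorem}

The reason is that $Z_t-\Gamma$ is an unbiased estimate of the surplus over random throttling, and $Z_t$ never becomes negative.

\section{Concluding Remarks}

We have determined the minimax regret of throttling in both the horizon and the budget, and shown that its order does not depend on the feedback model. Two questions remain. The first bound of Theorem~\ref{thm:adv} is vacuous when $B\le T^{2/3}$, and in that range we prove only the ratio $\rho/2$. We do not know whether ratio $\rho$ with additive error $O(\sqrt B)$ is compatible with optimal regret. We also leave open whether the instance-dependent bound $O(\sqrt{\OPT}+\OPT/\sqrt B)$ can be achieved without logarithmic factors.

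\appendix

\section{Missing Proofs in Section~\ref{sec:bounds}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $v_t=1$ always. Let $p_t=1$ with probability $\rho$, and $p_t=0$ otherwise. Then $\OPT=T(1-\rho)$. Since $x_t$ is independent of $p_t$, the expected reward is $(1-\rho)/\rho$ times the expected payment. The payment is at most $\min\{S,B\}$, where $S=\sum_tp_t$ is binomial with mean $B$. Therefore
\[
\E\Reg\ge\frac{1-\rho}{\rho}\,\E(B-S)^+=\frac{1-\rho}{2\rho}\,\E|S-B| .
\]
The variance of $S$ is $\sigma^2=B(1-\rho)\ge B/2\ge1/2$. Its fourth central moment is at most $3\sigma^4+\sigma^2\le5\sigma^4$. H\"older's inequality gives $\E|S-B|\ge\sigma^3/\sqrt{5\sigma^4}\ge\sqrt{B/10}$. Hence $\E\Reg\ge T/(4\sqrt{10B})\ge T/(13\sqrt B)$. \qed

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:alg}

Besides the Azuma--Hoeffding inequality, we use four standard facts.
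\begin{itemize}
\item If $Y\in[0,1]$ and $|\theta|\le1$, then
\begin{equation}\label{eq:mgf}
\E e^{\theta(Y-\E Y)}\le e^{\theta^2\E Y}.
\end{equation}
\item (Ville.) A nonnegative supermartingale started at $1$ ever reaches $e^x$ with probability at most $e^{-x}$.
\item \citep{massart} The empirical distribution function of $n$ i.i.d.\ samples has uniform error above $x$ with probability at most $2e^{-2nx^2}$.
\item \citep{freedman} If a martingale with $M_0=0$ has increments bounded by $b$ and total conditional variance at most $\sigma^2$, then $\Pr[\max_t|M_t|\ge x]\le2\exp(-x^2/(2\sigma^2+2bx/3))$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:price}}

The core stays out when $\lambda_t>1$, so $\lambda_t\le1+\delta$ always. Summing $\delta g_t\le\lambda_{t+1}-\lambda_t$ gives the first claim.

Let $\nu=\max\{\delta,\lambda^*/2\}$. Projection onto $[\delta,\infty)$ does not increase the distance to $\nu$, so
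\[
(\lambda_{t+1}-\nu)^2\le(\lambda_t-\nu)^2+2\delta(\lambda_t-\nu)g_t+\delta^2g_t^2 .
\]
Since $g_t^2\le g_t+2\rho$, summing gives $2\sum_{t\le n}(\lambda_t-\nu)g_t\ge-1/\delta-\delta(1/\delta+2B)\ge-4\delta B$. Finally, $0\le2\nu-\lambda^*\le\delta$ and $\sum_{t\le n}g_t\ge-B$. Adding $(2\nu-\lambda^*)\sum_{t\le n}g_t\ge-\delta B$ proves the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

Split the values into classes $\{\gamma/2<w\le\gamma\}$ with $\gamma=\bar w2^{-i}$, $i\ge0$. The classes with $\gamma\le m/T$ contribute at most $2m$ in total, and there are at most $CQ$ others. Fix one of these, and let $E'_t$ be its intersection with $E_t$. Put $f_t=F(E'_t)$ and $n=\lfloor2m/\gamma\rfloor+1$, so that $m\le n\le3m/\gamma$. The set $E'_t$ is determined before round $t$, it shrinks with $t$, and $N_t(v)<n$ on it.

Divide time into consecutive phases. A phase starts in a round $s$ with $f_s>n/T$ and consists of the rounds $t\ge s$ with $f_t>\frac34f_s$. There are at most $CQ$ phases, and the rounds after the last phase have $\sum_tf_t\le n$.

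For the phase starting at $s$, choose a lower quartile $b$ of $E'_s$, so that
\[
F(E'_s\cap[0,b))\le f_s/4\le F(E'_s\cap[0,b]).
\]
Call a round $t$ of the phase a \emph{hit} if $\lambda_t\le z$, $v_t\in E'_t$ and $v_t\ge b$. In a hit we have $\lambda_t\le z\le I_t(v_t)$, so the core enters and $N_t(v)$ increases for every $v\le b$. After $n$ hits all these values have left $E'_t$, and the phase is over. The total number of hits $h$ is thus at most $CnQ$.

If $\lambda_t\le z$, round $t$ of the phase is a hit with conditional probability at least $f_t-f_s/4\ge\frac23f_t$. Let $\Sigma$ be the sum of the conditional hit probabilities over all rounds. An indicator $Y$ satisfies $\E e^{-Y}\le e^{-\E Y/2}$, and iterating this gives $\E e^{\Sigma/2-h}\le1$. So $\Sigma\le2h+2m$ with probability at least $1-e^{-m}$. In that case the class contributes at most
\[
\gamma\sum_t\one[\lambda_t\le z]f_t\le\gamma\big(n+\tfrac32\Sigma\big)\le CmQ .
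\]
A union bound over the classes finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:core}}

Write $a(v)=\rho r(v)\le\rho$ and $y(v)=a(v)/c(v)$, with $y(v)=\infty$ if $c(v)=0$. The policy of the core in round $t$ is $\pi_t(v)=\one[\lambda_t\le I_t(v)]$. We often omit the argument $v$.

\paragraph{Step 1: the extrapolated price.}
Define
\[
\Lag(\pi,\mu)=\int\pi(a-\mu c)\dF+\mu\rho,\qquad
\lambda^*=\inf\Big\{\lambda\ge\delta:\int_{y>\lambda}c\dF\le\rho\Big\}.
\]
Since $c\le a\le\rho$ where $y>1$, we have $\lambda^*\le1$. Let $\pi^*$ be $1$ on $\{y>\lambda^*\}$ and $0$ on $\{y<\lambda^*\}$. On $\{y=\lambda^*\}$ let it be a constant, chosen so that $\int\pi^*c\dF\le\rho$, with equality if $\lambda^*>\delta$. Then $\pi^*$ is feasible and maximizes $\Lag(\cdot,\lambda^*)$, so
\begin{equation}\label{eq:dual}
\rho V\le\max_\pi\Lag(\pi,\lambda^*)=\Lag(\pi^*,\lambda^*)\le\rho V+\delta\rho .
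\end{equation}
Let $\mu_t=2\lambda_t-\lambda^*$. Either $\int\pi^*c\dF=\rho$, or $\lambda^*=\delta$ and hence $\mu_t\ge\lambda^*$. In both cases $\Lag(\pi^*,\mu_t)\ge\Lag(\pi^*,\lambda^*)\ge\rho V$. Consequently,
\begin{equation}\label{eq:phi}
\rho V-\Lag(\pi_t,\mu_t)\le\int\phi_t\dF,\qquad\text{where }\phi_t=(\pi^*-\pi_t)(a-\mu_tc).
\end{equation}
We use this when $\lambda_t\le1$. When $\lambda_t>1$, we have $\pi_t=0$ and $\Lag(\pi_t,\mu_t)=\mu_t\rho\ge\rho\ge\rho V$ directly.

\paragraph{Step 2: accuracy of the indices.}
For each $v$ and $j$, let $X_j(v)$ be the least $x\ge0$ such that, for all $t\le T$,
\begin{equation}\label{eq:X}
|A_t-N_ta|\le\epsilon_jN_ta+x/\epsilon_j,\qquad|P_t-N_tc|\le\epsilon_jN_tc+x/\epsilon_j .
\end{equation}
Whether round $s$ joins $\mathcal I_t(v)$ is decided before $p_s$ is drawn. By \eqref{eq:mgf}, the processes $\exp(\pm\epsilon_j(A_t-N_ta)-\epsilon_j^2N_ta)$ are therefore supermartingales, and likewise for $P_t$. Ville's inequality gives $\Pr[X_j(v)>x]\le4e^{-x}$.

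Call $v$ \emph{lost} if $X_j(v)>2^jL_j$ for some $j$, and put
\[
\zeta(v)=\sum_{j=0}^J\epsilon_jX_j(v)\one[X_j(v)>L_j]+\delta^{-4}\one[v\text{ is lost}].
\]
The $j$th summand has mean at most $4\epsilon_j(L_j+1)e^{-L_j}\le C2^{-j}e^{-\ell-3(J-j+1)}$. These bounds sum to at most $C\delta e^{-\ell}$. Also $2^jL_j\ge8\ell(J+1)$, so $v$ is lost with probability at most $4(J+1)e^{-8\ell(J+1)}\le4\delta^6e^{-\ell}$. By Fubini's theorem, $\bar\zeta=\int\zeta\dF$ is negligible.

Now fix a round $t$ and a value $v$ that is not lost. Let $j=j_t(v)$, and abbreviate $\epsilon=\epsilon_j$, $L=L_j$ and $X=X_j(v)$. We claim the following.
\begin{enumerate}
\item[(i)] $\min\{y,2\}\le(1+4\zeta)\widehat I_t$.
\item[(ii)] If $j\ge1$, $y\le1$ and $\lambda_t\le I_t$, then $y\ge\big(1-\epsilon(10+2X/L)\big)\lambda_t\ge\lambda_t/2$.
\item[(iii)] If $j\ge1$ and $X\le L$, then $aN_t\le5m_j$. If $j=0$ and $0<z\le I_t$, then $zcN_t\le5m_0$.
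\end{enumerate}

For (i), the bounds \eqref{eq:X} give
\[
\min\{y,2\}P_t\le(1+\epsilon)N_ta+2X/\epsilon\le(1+3\epsilon)A_t+4X/\epsilon .
\]
If $X\le L$, the right side is at most the numerator in \eqref{eq:index}. If $X>L$, then $j\ge1$ because $v$ is not lost. The numerator is then at least $m_j=L/\epsilon^2$, so the right side is at most $1+4\epsilon X/L\le1+4\zeta$ times the numerator.

For (ii), use \eqref{eq:X} and $A_t\ge L/\epsilon^2$ to get
\[
yP_t\ge(1-2\epsilon)A_t-2X/\epsilon\ge(1-2\epsilon-2\epsilon X/L)A_t,\qquad
\lambda_tP_t\le e^\epsilon(1+7\epsilon)A_t\le e^{8\epsilon}A_t .
\]
Since $v$ is not lost, $2\epsilon X/L\le1/16$, and also $\epsilon\le1/64$. Dividing the two bounds gives (ii).

For (iii), recall that $A_t<4m_j$ and $L/\epsilon=\epsilon m_j$. If $X\le L$, then $(1-\epsilon)N_ta\le(4+\epsilon)m_j$, which gives the first part. If $j=0$, then $X\le L$ and $z\le1$, so
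\[
(1-\epsilon)zcN_t\le zP_t+\epsilon m_0\le\big(e^\epsilon(4+16\epsilon)+\epsilon\big)m_0 .
\]
With $\epsilon=1/32$ this gives the second part.

\paragraph{Step 3: the loss at one value.}
Define the deterministic sets of thresholds
\[
\mathcal Z_0=\Lambda_0\cap[\delta,1],\qquad
\mathcal Z_j=\{z\in\Lambda_j:z\le1,\ |\ln(z/\lambda^*)|\le16\epsilon_j\}\quad(1\le j\le J).
\]
Then $|\mathcal Z_0|\le CJ$, and $|\mathcal Z_j|\le33$ for $j\ge1$. Let
\[
\psi_t=\sum_{z\in\mathcal Z_0}2zc\,\one[\lambda_t\le z\le I_t,\ zcN_t\le5m_0]
+\sum_{j=1}^J\sum_{z\in\mathcal Z_j}48\epsilon_ja\,\one[\lambda_t\le z\le I_t,\ aN_t\le5m_j].
\]
We show that whenever $\lambda_t\le1$, for $F$-almost every $v$,
\begin{equation}\label{eq:pointwise}
\phi_t(v)\le48\rho\,\zeta(v)+\psi_t(v).
\end{equation}
If $v$ is lost, then $\phi_t\le a+2c\le3\rho\delta^{-4}\le3\rho\zeta$. So assume that $v$ is not lost and that $\phi_t(v)>0$. There are two cases.

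\emph{Case 1: $\pi_t(v)=0<\pi^*(v)$.} Here $a\ge\lambda^*c$, so $\phi_t\le2(a-\lambda_tc)=2a(1-\lambda_t/y)$. Since $I_t<\lambda_t\le1$, some $s\le t$ has $\widehat I_s<\lambda_t$. By (i) in round $s$,
\[
1-\lambda_t/y\le\min\{y,2\}/\lambda_t-1\le4\zeta .
\]
Hence $\phi_t\le8\rho\zeta$.

\emph{Case 2: $\pi_t(v)=1>\pi^*(v)$.} Here $y\le\lambda^*\le1$, and
\begin{equation}\label{eq:case2}
0<\phi_t\le c\,(2\lambda_t-\lambda^*-y)\le2c\,(\lambda_t-y).
\end{equation}
Let $j=j_t(v)$ and $z=\lceil\lambda_t\rceil_j$. Because $I_t$ lies on the grid $\Lambda_j$, we have $\lambda_t\le z\le I_t$. This is where the rounding is used.

If $j=0$, then $\phi_t\le2zc\le\psi_t$ by (iii). If $j\ge1$, then (ii) and \eqref{eq:case2} give $\phi_t\le4\epsilon_ja(10+2X_j/L_j)$. When $X_j>L_j$, this is at most $48\rho\zeta$. When $X_j\le L_j$, it is at most $48\epsilon_ja$, and moreover
\[
(1-12\epsilon_j)\lambda_t\le y\le\lambda^*<2\lambda_t-y\le(1+12\epsilon_j)\lambda_t .
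\]
The strict inequality comes from \eqref{eq:case2}, and it is the reason for extrapolating the price. As $\epsilon_j\le1/64$, it follows that $|\ln(\lambda_t/\lambda^*)|\le15\epsilon_j$, so $z\in\mathcal Z_j$. By (iii), $\phi_t\le\psi_t$. This proves \eqref{eq:pointwise}.

\paragraph{Step 4: the total cost of exploration.}
We apply Lemma~\ref{lem:count} to each term of $\psi_t$.
\begin{itemize}
\item For $z\in\mathcal Z_0$, take $w=zc$, $\bar w=\min\{1,\rho\delta^{-4}\}$ and $m=5m_0$. Then $T\bar w/m\le\delta^{-6}$, so $Q\le CJ$.
\item For $j\ge1$ and $z\in\mathcal Z_j$, take $w=a$, $\bar w=\rho$ and $m=5m_j$. Then $T\bar w/m\le4^{J-j+1}$, so $Q\le C(J-j+1)$.
\end{itemize}
The total failure probability is at most $CJ^2e^{-m_0}$, so failure is a negligible event $\mathcal B$. Outside $\mathcal B$,
\begin{equation}\label{eq:explore}
\sum_{t\le T}\int\psi_t\dF\le C\ell J^4+C\ell\sum_{j=1}^J2^j(J-j+1)^3\le C\ell\,2^J\le C\delta B .
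\end{equation}

\paragraph{Step 5: realized rewards.}
Let $Y_t=x_t(\rho r_t-\mu_tc_t)$. Given the rounds before $t$, its mean is $\Lag(\pi_t,\mu_t)-\mu_t\rho$. Let $M_n$ be the sum of the first $n$ centered terms. Since $|\mu_t|\le2$ when $x_t=1$, we have $|Y_t|\le3$ and $Y_t^2\le2\rho^2+8x_tc_t$. By Lemma~\ref{lem:price}, $\sum_{t\le n}Y_t^2\le10\rho n+8/\delta$.

We have $e^{u-u^2}\le1+u$ for $u\ge-1/2$. Therefore $\exp(\pm\theta M_n-\theta^2\sum_{t\le n}Y_t^2)$ is a supermartingale for $0\le\theta\le1/6$. Apply Ville's inequality with $\theta=\delta+u$, where $0\le u\le1/8$. Except with probability $2e^{-\theta\delta B}\le2e^{-\ell-u/\delta}$,
\[
|M_n|\le\theta(10\rho n+8/\delta)+\delta B\le13\delta B+10u\rho n\qquad\text{for all }n\le T.
\]
Let $\eta$ be the least $u\ge0$ for which $|M_n|\le13\delta B+10u\rho n$ for all $n\le T$. Integrating the tail bound shows that $\min\{\eta,1\}$ is negligible. Define $M'_n$ and $\eta'$ in the same way, with $\lambda^*$ in place of $\mu_t$. The same bounds hold for them.

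\paragraph{Step 6: putting everything together.}
By the definitions of the two martingales,
\[
\rho U_n=\sum_{t\le n}\Lag(\pi_t,\mu_t)+M_n+\sum_{t\le n}\mu_tg_t
=\sum_{t\le n}\Lag(\pi_t,\lambda^*)+M'_n+\lambda^*\sum_{t\le n}g_t .
\]
Bound the first expression from below using \eqref{eq:phi}, \eqref{eq:pointwise}, \eqref{eq:explore} and Lemma~\ref{lem:price}. Bound the second from above using \eqref{eq:dual} and Lemma~\ref{lem:price}. After dividing by $\rho$, we obtain outside $\mathcal B$
\[
|U_n-nV|\le C_1R+(48\bar\zeta+10\eta+10\eta')\,n\qquad\text{for all }n\le T.
\]
Since $|U_n-nV|\le n$ always, we may take $\xi=\min\{1,48\bar\zeta+10\eta+10\eta'\}+\one[\mathcal B]$, which is negligible. \qed

\subsection{Proof of Lemma~\ref{lem:screen}}

If $\rho\ge\delta^4$ there is nothing to prove. Otherwise $k\le2/\delta$, and the block length $b$ satisfies $\ell\delta/(16\rho)\le b\le\ell/(4k\rho)$. Except with probability $2e^{-\delta B/32}$, the empirical distribution function is uniformly within $1/(4k)$ of $F$. Condition on such a sample and set $q_{k+1}=\infty$. Then
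\[
F([q_i,q_{i+1}])\ge\delta/4\quad(1\le i<k),\qquad
F((q_{i-2},q_i))\le3\delta\quad(1\le i\le k+1).
\]

Let $i$ be the first index in $\{1,\dots,k-1\}$ with $c(q_i)>\rho\delta^{-4}$. If there is none, then $c(\bar u)\le\rho\delta^{-4}$ because $\bar u\le q_{k-1}$. Otherwise, block $i+1$ played in full has expected payment at least
\[
b\cdot(\delta/4)\cdot\rho\delta^{-4}\ge\ell\delta^{-2}/64\ge2\delta B .
\]
By \eqref{eq:mgf} with $\theta=-1/4$, screening ends no later than that block, except with probability $e^{-\delta B/8}$. Then $\bar u\le q_{i-1}$, and so $c(\bar u)\le\rho\delta^{-4}$.

Next, let $i$ be the first index in $\{1,\dots,k\}$ with $c(q_i)>\rho/\delta$, or $k+1$ if there is none. The blocks before $i$, played in full, have expected total payment at most $kb\rho/\delta\le\delta B/4$. By \eqref{eq:mgf} with $\theta=1$, their payments stay below $\delta B$, except with probability $e^{-\delta B/2}$. Then $\bar u\ge q_{i-2}$. So each discarded value either lies in $(q_{i-2},q_i)$ or has $c(v)>\rho/\delta$. The former values have mass at most $3\delta$. A feasible $\pi$ enters at the latter with total probability at most $\delta$. Thus $V'\ge V-4\delta$.

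The total failure probability is at most $4e^{-\ell/(32\delta)}\le C\delta e^{-\ell}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Condition on an outcome of screening that satisfies Lemma~\ref{lem:screen}. The other outcomes form a negligible event, on which $\Reg\le T$. For the analysis, let the main phase continue for $T$ rounds, ignoring the budget, and call its total reward $\widetilde U$. Let $T_1$ be the number of its rounds that are actually played. Then
\begin{equation}\label{eq:split}
\Reg\le4R+(T-T_1)+(TV'-\widetilde U).
\end{equation}

\paragraph{Step 1: the stopping time.}
Let $M^*\ge0$ be the maximum over $0\le t\le T$ of $\sum(x_s-\rho)$, summed over the audits $s\le t$. By \eqref{eq:mgf} with $\theta=\delta$ and Ville's inequality, $\Pr[M^*\ge\delta B+u]\le e^{-\delta u}$. Since $\delta^2B=\ell$, it follows that $\E(M^*-2\delta B)^+\le e^{-\ell}/\delta\le\delta Be^{-\ell}$.

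By Lemma~\ref{lem:price}, the total payment after $t$ main rounds, screening included, is at most $3\delta B+\rho t+M^*$. If the budget stops the algorithm, this quantity exceeds $B-1$ at $t=T_1$. If it does not, then $T-T_1\le R$. In both cases $T-T_1\le4R+M^*/\rho$, and so
\begin{equation}\label{eq:stop}
\E(T-T_1-6R)^+\le Re^{-\ell}.
\end{equation}
This step does not use the input model.

\paragraph{Step 2: reduction to the audits.}
Round $t$ is assigned to the core independently of $(v_t,p_t)$. The core therefore sees an i.i.d.\ sequence, which we extend to length $T$ with fresh samples. Proposition~\ref{prop:core} applies to it, with $V'$ in place of $V$.

Let $n(t)$ be the number of core rounds among the first $t$, and let $\Delta=V'-\rho\int r\dF\le1$. The variables $\one[t\text{ is an audit}](V'-x_tr_t)-\alpha_t\Delta$ are martingale differences bounded by $2$. Call their sum $M^{\rm a}$. Then
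\begin{equation}\label{eq:audit}
TV'-\widetilde U=\big(n(T)V'-U_{n(T)}\big)+\Delta\sum_t\alpha_t+M^{\rm a}
\le C_1R+\xi T+\Delta\sum_t\alpha_t+M^{\rm a}.
\end{equation}
The Azuma--Hoeffding inequality and $R^2\ge\ell T$ give $\Pr[M^{\rm a}>3R+u]\le e^{-\ell-3u/(4R)}$. Hence $\E(M^{\rm a}-3R)^+\le2Re^{-\ell}$.

\paragraph{Step 3: the number of audits.}
Let $\kappa=\Delta T/\Gamma$. If $\kappa\le1$, then $\Delta\sum_t\alpha_t\le\Gamma$ and this step is not needed. So assume $\kappa>1$. Put $D_t=\Gamma+\Delta(t-1)$. Call round $t$ \emph{regular} if $\max\{\Gamma/2,D_t/4\}\le Z_t\le2D_t$, and let $\tau$ be the first irregular round. In a regular round,
\[
\alpha_t\le\tfrac12\min\{1,(8\Gamma/D_t)^{3/2}\},\qquad 1/\alpha_t\le2(D_t/\Gamma)^{3/2}.
\]
Since $\Delta\sum_t(\Gamma/D_t)^{3/2}\le1+2\Gamma$, we get
\begin{equation}\label{eq:alpha}
\Delta\sum_t\alpha_t\le C\Gamma+T\Delta\one[\tau\le T].
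\end{equation}
It remains to show that $\Delta\one[\tau\le T]$ is negligible.

Define $K_t$ by
\[
Z_{t+1}=\Gamma+\big(U_{n(t)}-n(t)V'\big)+\Delta\sum_{s\le t}(1-\alpha_s)+K_t .
\]
The increment of $K_t$ is $V'-\Delta(1-\alpha_t)$ in a core round, and $-\frac{1-\alpha_t}{\alpha_t}x_tr_t-\Delta(1-\alpha_t)$ in an audit. So $K_t$ is a martingale. The absolute value and the conditional variance of its $t$th increment are both at most $1/\alpha_t$.

Suppose that $\tau\le T$, $\xi\le\Delta/8$ and $|K_{\tau-1}|\le D_\tau/8$. Since $C_1R\le\Gamma/8$, the term $U_{n(\tau-1)}-n(\tau-1)V'$ is also at most $D_\tau/8$ in absolute value. As $\alpha_s\le1/2$ for $s<\tau$, we obtain
\[
\tfrac34\Gamma+\tfrac14\Delta(\tau-1)\le Z_\tau\le\tfrac54D_\tau .
\]
This makes round $\tau$ regular, a contradiction. So $\tau\le T$ implies that $\xi>\Delta/8$ or $|K_{\tau-1}|>D_\tau/8$. The first alternative is harmless, because $\Delta\one[\xi>\Delta/8]\le8\xi$.

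For the second alternative, consider the event that also $2^i\Gamma\le D_\tau<2^{i+1}\Gamma$. Here $i\ge0$ and $2^i\le1+\kappa\le2\kappa$. Keep only the increments of $K$ from rounds $s<\tau$ with $D_{s+1}<2^{i+1}\Gamma$; this condition is known before round $s$. These increments are bounded by $b=6\cdot2^{3i/2}$, and their total conditional variance is at most $2^{i+1}b\Gamma/\Delta$. By Freedman's inequality, their sum reaches $2^i\Gamma/8$ in absolute value with probability at most
\[
2\exp\big(-2^{-i/2}\Gamma\Delta/2304\big)\le2e^{-4\ell u_i},\qquad\text{where }u_i=\kappa2^{-i/2}\ge1/2 .
\]
We used $\Gamma\Delta=\kappa\Gamma^2/T\ge96^2\kappa\ell$. Now $2e^{-4\ell u_i}\le2e^{-\ell-u_i}\le4e^{-\ell}2^i/\kappa^2$. Summing over $2^i\le2\kappa$ bounds the probability of the second alternative by $16e^{-\ell}/\kappa$. Since $\Delta/\kappa=\Gamma/T\le C\delta$, the variable $\Delta\one[\tau\le T]$ is negligible.

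\paragraph{Step 4: putting everything together.}
By \eqref{eq:split}--\eqref{eq:alpha}, $\Reg$ is at most $CR$ plus a nonnegative random variable with mean at most $CRe^{-\ell}$. \qed

\subsection{Proof of Theorem~\ref{thm:adv}}

We first check that the account stays positive. If $Z_t<\Gamma/2$, then $\alpha_t=1$ and the account never changes again. Otherwise it drops by at most $1/\alpha_t$, and $1/\alpha_t\le Z_t/2$. For $Z_t\le2\Gamma$ this holds because $\Gamma\ge8$. For $Z_t>2\Gamma$ it is equivalent to $2Z_t\le\Gamma^3$, which holds because $Z_t\le\Gamma+T\le\Gamma+\Gamma^2$. Thus $Z_{t+1}\ge Z_t/2>0$ in every round.

Fix a main round $t$, and let $\E_t$ denote expectation given the past and $(v_t,p_t)$. Let $\widetilde r_t$ be the reward that the round would bring if it were given to the core. Then $\E_t[x_tr_t]=(1-\alpha_t)\widetilde r_t+\alpha_t\rho r_t$, and therefore
\begin{equation}\label{eq:unbiased}
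\E_t[Z_{t+1}-Z_t]=(1-\alpha_t)(\widetilde r_t-\rho r_t)=\E_t[x_tr_t]-\rho r_t .
\end{equation}
Whether round $t$ is played is known before it starts. Summing over the played main rounds gives
\[
\E\sum_{t\le T_1}(x_t-\rho)r_t=\E Z_{T_1+1}-\Gamma\ge-\Gamma .
\]
By \eqref{eq:stop}, $\E\sum_{t\le T_1}r_t\ge\E H-7R$. Hence $\E U\ge\rho\,\E H-7\rho R-\Gamma$, which is the first bound.

For the second bound, let $W_t=(Z_t-\Gamma)^+$. We claim that
\[
\E_t[W_{t+1}-W_t]\le\E_t[x_tr_t]-\rho r_t/2 .
\]
If $Z_t>2\Gamma$, then $Z_{t+1}\ge\Gamma$, and the claim follows from \eqref{eq:unbiased}. If $Z_t\le2\Gamma$, then $\alpha_t\ge1/2$. Since $W$ can increase only in core rounds, the left side is at most $(1-\alpha_t)\widetilde r_t\le\E_t[x_tr_t]-\rho r_t/2$.

Summing the claim and using $W_1=0\le W_{T_1+1}$ gives $\E U\ge\frac\rho2(\E H-7R)$. As $\rho R=\sqrt{\ell B}$, this is the second bound. \qed

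\end{document}
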